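\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathsf N}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{|\!|\!|}#1{|\!|\!|}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{Two-Term Spectral Asymptotics for Fractional Laplacians:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of V.~Ivrii's two-term asymptotics for the eigenvalue counting function of a fractional Laplacian in a smooth domain, for every order $m>0$ and every metric. It needs no reflected parametrix, no boundary regularity theory and no diagonalization of the half-line model.
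\end{abstract}

Our goal is Theorem~\ref{main}, which is due to V.~Ivrii \cite{Iv16}. The proof rests on three observations. First, a wave packet near the boundary stays clear of it for a long time in at least one time direction, and this determines its spectral measure accurately enough. Second, within a few wavelengths of the boundary the operator converges to a half-space model, and we only need to know that the model has no eigenvalues. Third, if almost no billiard trajectories are periodic, then an almost unitary operator shifts the spectrum by any prescribed amount, so the eigenvalues cannot cluster.

\section{Problem set-up}

Let $d\ge2$ and $m>0$. Let $X$ be a bounded domain with smooth boundary in $\R^d$ with a smooth Riemannian metric $g$, or in any Riemannian manifold. Let $P$ be a symmetric classical pseudodifferential operator near $\bar X$ with principal symbol $|\xi|_g^m$ and zero subprincipal symbol. The operator with Weyl symbol $g(x,\xi)^{m/2}$ and the power $\Delta^{m/2}$ of the Laplacian $\Delta\ge0$ are both of this kind.

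Let $\theta$ be the characteristic function of $X$. The fractional Laplacian $\Lambda$ is the Friedrichs extension of $\theta P$ from $C_0^\infty(X)$. Its form domain is $\{u\in H^{m/2}:\supp u\subset\bar X\}$. We write $\N(\tau)$ for the number of its eigenvalues not exceeding $\tau$.

The billiard flow $\Phi_t$ on $S^*X$ is defined almost everywhere and preserves the Liouville measure. Almost every trajectory meets $\partial X$ finitely often in finite time, and always transversally \cite{CFS,SV}. As $d\ge2$, it also never meets $\partial X$ along the normal. The \emph{non-periodicity condition} says that the periodic points have measure zero.

By Appendix~\ref{app} we may assume that $X$ lies in a closed manifold $M$ and that $P=\Delta^{m/2}$. Functions on $X$ are extended by zero. Let $(\lambda_j^m,u_j)$ be the eigenvalues and orthonormal eigenfunctions of $\Lambda$, and $(\mu_k^2,v_k)$ those of $\Delta$ on $M$. Let $E_\lambda$ be the orthogonal projector in $L^2(M)$ onto the span of the $u_j$ with $\lambda_j\le\lambda$. Put
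\[
n(\lambda)=\N(\lambda^m),\qquad e(x,\lambda)=\sum_{\lambda_j\le\lambda}|u_j(x)|^2,\qquad c_d=(2\pi)^{-d}\varpi_d,\qquad \kappa_0=c_d\vol_d(X),
\]
where $\varpi_d$ is the volume of the unit ball in $\R^d$. We have to find the limit as $\lambda\to\infty$ of $r_\lambda(1)$, where
\[
r_\lambda(w)=\lambda^{1-d}\int_Xw(x)\bigl(e(x,\lambda)-c_d\lambda^d\bigr)\,dx,\qquad\lambda\ge1 .
\]
Fix $\rho\in C^\infty(M)$, positive exactly in $X$ and equal to the signed distance to $\partial X$ near $\partial X$. Fix $\omega\in C_0^\infty(-2,2)$ with $0\le\omega\le1$ and $\omega=1$ on $[-1,1]$.

Apart from the textbook pseudodifferential calculus \cite{Se67,Zw}, we use three classical results.
\begin{itemize}
\item[(A)] \emph{The Weyl law on a closed manifold} \cite{Ho}. Uniformly in $x\in M$, $\sum_{\mu_k\le\lambda}|v_k(x)|^2=c_d\lambda^d+O((1+\lambda)^{d-1})$. By min-max it follows that $n(\lambda)\le C\lambda^d$.
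\item[(B)] \emph{Esseen's inequality} \cite[XVI.3]{Fe}. Let $\sigma_1,\sigma_2$ be positive measures on $\R$ of equal finite mass, and let $\sigma_2$ have density at most $A$. Then for every $K>0$ their distribution functions differ by at most $C\int_{-K}^K|\hat\sigma_1-\hat\sigma_2|\,|t|^{-1}dt+CA/K$.
\item[(C)] \emph{Rokhlin's lemma} \cite{Li}. Let $\Phi$ be a measure-preserving flow on a Lebesgue probability space whose periodic points form a null set, and let $L,\eps>0$. Then $(z,t)\mapsto\Phi_tz$ identifies some product $Y\times[0,L)$, with product measure, with a set of measure greater than $1-\eps$.
\end{itemize}

\section{Preliminary analysis}

\subsection{Plane waves}

Near any point choose coordinates with $\det g=1$ and $g(0)=I$. For $|\xi|=1$ let $\varphi(x,\xi)$ be the signed Riemannian distance from $x$ to the hyperplane $\xi^\perp$, and extend $\varphi$ to be homogeneous of degree one in $\xi$. On a small ball $\varphi$ is smooth, $|\nabla\varphi|_g=|\xi|$ and $\varphi=x\cdot\xi+O(|x|^2|\xi|)$. Put
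\[
W_\xi=(2\pi)^{-d/2}(\det\varphi_{x\xi})^{1/2}e^{i\varphi},\qquad Fc=\chi\int c(\xi)W_\xi\,d\xi ,
\]
where $\chi$ is a real cutoff in this ball. Fix finitely many such charts so that the interiors of the sets $\{\chi=1\}$ cover $M$.

A \emph{Whitney ball} is a coordinate ball with center $x_0\in X$ and radius $\gamma=c_0\rho(x_0)$. The constant $c_0$ is so small that $\gamma\le1$, that $\gamma\sup|\partial\rho|\le\rho(x_0)/2$, and that the chart can be chosen with the ball at a fixed distance from $\{\chi\ne1\}$. A \emph{cutoff of size $\gamma$} is a real $f$ supported in such a ball, with $|\partial^\alpha f|\le C_\alpha\gamma^{-|\alpha|}$. There is a partition of unity $\sum f_i^2=1$ on $X$ by such cutoffs, of which $O(\gamma^{1-d})$ have size in $[\gamma,2\gamma]$. If $w$ is real and $|\partial^\alpha w|\le C_\alpha\rho^{-|\alpha|}$, then $(w\pm1)f_i$ are again cutoffs, and
\begin{equation}\label{pol}
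w=\tfrac14\sum_{i:\,wf_i\not\equiv0}\Bigl(\bigl((w+1)f_i\bigr)^2-\bigl((w-1)f_i\bigr)^2\Bigr).
\end{equation}
For a cutoff $f$ of size $\gamma$ we set
\[
\psi_\xi=\gamma^{-d/2}fW_\xi,\qquad D_\lambda(\xi)=\|E_\lambda\psi_\xi\|^2-\one_{|\xi|\le\lambda}\|\psi_\xi\|^2,\qquad S_\lambda(f)=\sum_{\lambda_j\le\lambda}\|fu_j\|_{H^{-1}}^2 .
\]

\begin{lemma}\label{plane}
The operator $FF^*-\chi^2$ is pseudodifferential of order $-2$, and
\begin{equation}\label{res}
\lambda^{d-1}r_\lambda(f^2)=\gamma^d\int D_\lambda(\xi)\,d\xi+O(S_\lambda(f)).
\end{equation}
For any family of cutoffs with $\sum f_i^2\le C$ we have $\sum S_\lambda(f_i)=O(\lambda^{d-3/2})$.
\end{lemma}

\begin{proof}
Write $\varphi(x,\xi)-\varphi(y,\xi)=(x-y)\cdot\eta$ with $\eta=\int_0^1\varphi_x(y+t(x-y),\xi)\,dt$. Since $\partial_\xi\eta$ is close to $I$, we can integrate in $\eta$ instead of $\xi$. The kernel of $FF^*$ becomes
\[
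(2\pi)^{-d}\chi(x)\chi(y)\int e^{i(x-y)\cdot\eta}b(x,y,\eta)\,d\eta,
\]
where $b$ is homogeneous of degree $0$, symmetric in $x,y$, and equal to $1$ for $x=y$. Hence $b-1$ vanishes to second order on the diagonal. The region $|\eta|\le1$ gives a smooth kernel, and two integrations by parts in the rest prove the first claim.

Consequently $\|fu_j\|^2=\int|(u_j,fW_\xi)|^2d\xi+O(\|fu_j\|^2_{H^{-1}})$. The substitution $\eta=\varphi_x(x,\xi)$ gives $\int_{|\xi|\le\lambda}|W_\xi(x)|^2d\xi=c_d\lambda^d$. Summing over $\lambda_j\le\lambda$ we get \eqref{res}. Finally,
\[
S_\lambda(f)=\sum_k\frac{\|E_\lambda fv_k\|^2}{1+\mu_k^2}\le\sum_{\mu_k\le\lambda}\frac{\|fv_k\|^2}{1+\mu_k^2}+\lambda^{-2}\sum_{\lambda_j\le\lambda}\|fu_j\|^2 .
\]
Summed over the family, this is $O(\lambda^{d-2}\log2\lambda)$ by (A).
\end{proof}

\subsection{Wave packets}

A \emph{packet} is a function $\psi=ae^{i\varphi(\cdot,\xi)}$, where $a\in C_0^\infty(X)$ is supported in a coordinate ball of radius $\gamma\le1$ and $|\partial^\alpha a|\le C_\alpha\gamma^{-d/2-|\alpha|}$. For example, $\psi_\xi$ is a packet whose amplitude is real and depends only on the direction of $\xi$. We write
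\[
\mu=|\xi|,\qquad\hbar=(\mu\gamma)^{-1},\qquad V=\mu^{-1}\nabla\varphi,\qquad Z=(\mu^{-m}\Lambda-1)/(m\hbar).
\]

\begin{lemma}\label{packet}
Let $\psi$ be a packet and $\hbar\le1$. Then
\begin{itemize}
\item[(i)] $Z\psi=-i\gamma(Va)e^{i\varphi}+O(\hbar+\gamma)$ in $L^2$; in particular $\|Z\psi\|\le C$;
\item[(ii)] $(Z\psi,\psi)=O(\hbar)$ if $a$ is real;
\item[(iii)] $\|\one_{|Z|\ge z}\psi\|\le C_N(z^{-N}+\hbar^N)$ for all $z\ge1$ and all $N$.
\end{itemize}
\end{lemma}

\begin{proof}
The eikonal equation gives $(\mu^{-2}\Delta-1)\psi=\hbar\psi'$, where
\[
\psi'=\bigl(-2i\gamma Va+i\gamma\mu^{-1}(\Delta\varphi)a+\hbar\gamma^2\Delta a\bigr)e^{i\varphi}
\]
is again a packet. So $(\mu^{-2}\Delta-1)^k\psi$ is $\hbar^k$ times a packet. For $N\ge m/2$ and all $t\ge0$, the function $t^{m/2}$ differs from its Taylor polynomial of degree $N$ at $t=1$ by at most $C|t-1|^{N+1}$. Substitute $t=\mu^{-2}\Delta$ and use $\Lambda\psi=\theta P\psi$. We obtain
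\[
Z\psi=\psi_1+O(\hbar^N),\qquad\text{where }\psi_1=\tfrac12\psi'+O(\hbar)\text{ is a packet}.
\]
This proves (i). For real $a$ we have $((\Delta-\mu^2)\psi,\psi)=\|\nabla a\|^2=O(\gamma^{-2})$, which gives (ii). Finally, $\|\one_{|Z|\ge z}\psi\|\le z^{-1}\|\one_{|Z|\ge z}\psi_1\|+C\hbar^N$, and $N$ iterations give (iii).
\end{proof}

\begin{corollary}
If $\lambda\gamma\ge c>0$ and $L\ge0$, then
\begin{equation}\label{tail}
\int_{\gamma|\lambda-\mu|\ge L}|D_\lambda(\xi)|\,d\xi\le C\gamma^{-1}\lambda^{d-1}\bigl((1+L)^{-1}+(\lambda\gamma)^{-1}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
In $L^2(X)$ we have $E_\lambda=\one_{Z\le z_\lambda}$, where $z_\lambda=((\lambda/\mu)^m-1)/(m\hbar)$ has the sign of $\lambda-\mu$ and $|z_\lambda|\ge c'\gamma\min(\mu,|\lambda-\mu|)$. By Lemma~\ref{packet}(iii), or trivially if $\hbar>1$,
\[
|D_\lambda(\xi)|\le C_N(1+\gamma|\lambda-\mu|)^{-N}+C_N(1+\gamma\mu)^{-N}.
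\]
Integrate this. The second term gives $C\gamma^{-d}$, which is admissible since $d\ge2$.
\end{proof}

\subsection{The inner zone}

Fix $\zeta\in C_0^\infty(0,1)$ with $\zeta\ge0$ and $\int\zeta=1$.

\begin{proposition}\label{inner}
For real $w\in C_0^\infty(X)$ and $s\ge1$,
\[
\limsup_{\lambda\to\infty}\Bigl|\int\zeta(\sigma)\,r_{\lambda+s\sigma}(w)\,d\sigma\Bigr|\le C_w/s .
\]
\end{proposition}

\begin{proof}
By \eqref{pol} we may take $w=f^2$, with $\gamma$ fixed. By \eqref{res} and \eqref{tail}, $r_\lambda(w)$ is bounded, and it suffices to integrate over $\xi$ the quantity
\[
\int\zeta(\sigma)D_{\lambda+s\sigma}(\xi)\,d\sigma=\bigl((\Psi(\Lambda)-\Psi(\mu^m))\psi_\xi,\psi_\xi\bigr),\qquad\Psi(t)=\int\zeta(\sigma)\one_{t\le(\lambda+s\sigma)^m}\,d\sigma .
\]
The region $|\mu-\lambda|\ge2s$ contributes $O(\lambda^{d-1}(s^{-1}+\lambda^{-1}))$ by \eqref{tail}. The remaining region has volume $O(s\lambda^{d-1})$. There we use $|\Psi^{(k)}|\le C(s\lambda^{m-1})^{-k}$ for $k=1,2$, and $\Lambda-\mu^m=m\mu^{m-1}\gamma^{-1}Z$. Taylor's formula at $\mu^m$ and Lemma~\ref{packet}(i),(ii) bound the quantity by $C(s\lambda)^{-1}+Cs^{-2}$.
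\end{proof}

\section{Analysis near the boundary}

\subsection{The intermediate strip}

Summing \eqref{tail} over the Whitney balls would lose a logarithm. The next lemma gains a power.

\begin{lemma}\label{gain}
Let $f$ be a cutoff of size $\gamma$, let $\lambda\gamma\ge c$, and put $\eps=\gamma+(\lambda\gamma)^{-1}$. Then
\[
\Bigl|\int D_\lambda(\xi)\,d\xi\Bigr|\le C\gamma^{-1}\lambda^{d-1}\eps^{1/6}.
\]
\end{lemma}

\begin{proof}
By \eqref{tail} we may assume that $\eps$ is small, and consider only those $\xi$ for which $z=\gamma(\lambda-\mu)$ satisfies $|z|\le L=\eps^{-1/6}$. Then $\mu/\lambda=1+O(L\eps)$, $\hbar\le2\eps$ and $z_\lambda=z+O(L^2\eps)$.

Write $\psi_\xi=ae^{i\varphi}$. Let $x_0$ be the center of the ball, $V_0=V(x_0)$ and $K=\eps^{-1/3}$. Choose the sign of $t$ so that $t\,V_0\cdot\partial\rho(x_0)\ge0$. For $|t|\le K$ and $x\in\supp a$ we have
\[
\rho(x+t\gamma V_0)\ge\tfrac12\rho(x_0)-C(K\gamma)^2>0,
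\]
because $(K\gamma)^2\le\gamma^{4/3}$. Hence $\psi^t=a(x-t\gamma V_0)e^{i\varphi}$ is a packet. On its support $V-V_0=O(K\gamma)$, so Lemma~\ref{packet}(i) gives $Z\psi^t=i\partial_t\psi^t+O(K\eps)$. By Duhamel's formula
\begin{equation}\label{char}
(e^{-itZ}\psi_\xi,\psi_\xi)=\int a(x-t\gamma V_0)a(x)\,dx+O(|t|K\eps).
\end{equation}
The left side is conjugated when $t$ changes sign, and the integral is real and even in $t$. Therefore \eqref{char} holds for both signs of $t$.

The integral in \eqref{char} is positive definite and bounded, and it vanishes for $|t|\ge C$. So it is the Fourier transform of an even density $p$ with $0\le p\le C$, which depends only on the direction of $\xi$. By (B), the distribution function of $Z$ in the state $\psi_\xi$ differs from that of $p$ by $O(K^2\eps+K^{-1})=O(\eps^{1/3})$. Thus
\[
D_\lambda(\xi)=\int_{-\infty}^zp-\one_{z\ge0}\int_{-\infty}^{\infty}p+O(\eps^{1/3}).
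\]
The main term is bounded, and is odd in $z\ne0$. In polar coordinates the radial measure is $\gamma^{-1}\lambda^{d-1}(1+O(L\eps))\,dz$. So the integral over $|z|\le L$ is $\gamma^{-1}\lambda^{d-1}O(L\eps^{1/3}+L^2\eps)$, as required.
\end{proof}

\begin{proposition}\label{strip}
Let $w$ be real, with $|\partial^\alpha w|\le C_\alpha\rho^{-|\alpha|}$ and $\supp w\subset\{R/\lambda\le\rho\le\delta\}$, where $R\ge1$. Then
\[
|r_\lambda(w)|\le C\bigl(R^{-1/6}+\delta^{1/6}+\lambda^{-1/2}\bigr).
\]
\end{proposition}

\begin{proof}
Use \eqref{pol} and Lemmas~\ref{plane} and~\ref{gain}. The terms $S_\lambda$ contribute $O(\lambda^{-1/2})$ in total. The balls with radii in $[\gamma,2\gamma]$ contribute $O(\gamma^{1/6}+(\lambda\gamma)^{-1/6})$. Sum over dyadic $\gamma$ between $cR/\lambda$ and $C\delta$.
\end{proof}

\begin{corollary}
For $L\ge2$,
\begin{equation}\label{high}
\bigl\|\one_{\sqrt\Delta>L\lambda}\,E_\lambda\bigr\|_{\HS}^2\le CL^{-m}\lambda^{d-1}.
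\end{equation}
\end{corollary}

\begin{proof}
Proposition~\ref{strip} with $w=1-\omega(\sigma\rho)$ on $X$ gives $n(\sigma)\ge\kappa_0\sigma^d-C(1+\sigma)^{d-1}$. Since $\lambda_j^m=\sum_k\mu_k^m|(u_j,v_k)|^2$, we have
\[
\sum_k(\lambda^m-\mu_k^m)\|E_\lambda v_k\|^2=\sum_j(\lambda^m-\lambda_j^m)_+=\int_0^\lambda n(\sigma)\,d\sigma^m .
\]
For $\mu_k\le\lambda$ use $\|E_\lambda v_k\|\le\|\theta v_k\|$. Then (A) gives
\[
\sum_{\mu_k>\lambda}(\mu_k^m-\lambda^m)\|E_\lambda v_k\|^2\le\int_0^\lambda\Bigl(\sum_{\mu_k\le\sigma}\|\theta v_k\|^2-n(\sigma)\Bigr)d\sigma^m\le C\lambda^{m+d-1}.\qedhere
\]
\end{proof}

\subsection{The half-space model}

Let $\Delta_0$ be the Euclidean Laplacian. Let $\Lambda_+$ be the fractional Laplacian in $\R^d_+=\{x_1>0\}$ defined by $\Delta_0^{m/2}$, and $E_+=\one_{\Lambda_+\le1}$. By dilation, $\Lambda_+$ is unitarily equivalent to all its positive multiples. Hence $1$ is not an eigenvalue of $\Lambda_+$, since otherwise every positive number would be one.

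\begin{proposition}\label{layer}
The projector $E_+$ has a kernel whose diagonal $e_+(x_1)$ is locally integrable on $[0,\infty)$. For fixed $R\ge1$,
\[
\lim_{\lambda\to\infty}r_\lambda\bigl(\omega(\lambda\rho/R)\bigr)=\vol_{d-1}(\partial X)\,\beta_R,\qquad\beta_R=\int_0^\infty\omega(t/R)\bigl(e_+(t)-c_d\bigr)\,dt .
\]
\end{proposition}

\begin{proof}
(a) Fix $y\in\partial X$ and boundary normal coordinates centered at $y$, with $g(0)=I$. For $\phi\in L^2(\R^d)$ let $J_\lambda\phi=\lambda^{d/2}(\det g)^{-1/4}\phi(\lambda x)$ in the chart, and $J_\lambda\phi=0$ elsewhere. For a bounded family $u_\lambda$ write $u_\lambda\to u$ if $\|u_\lambda-J_\lambda u\|\to0$. Equivalently, $J_\lambda^*u_\lambda\rightharpoonup u$ weakly and $\|u_\lambda\|\to\|u\|$.

For $\phi\in C_0^\infty(\R^d)$ and integers $k\ge0$, clearly $(\lambda^{-2}\Delta)^kJ_\lambda\phi\to\Delta_0^k\phi$. As $(1+\Delta_0)C_0^\infty$ is dense, $u_\lambda\to u$ implies $(1+\lambda^{-2}\Delta)^{-1}u_\lambda\to(1+\Delta_0)^{-1}u$. By the Weierstrass theorem the same holds for any function of $\lambda^{-2}\Delta$ that is continuous on $[0,\infty]$. Writing $t^s$ as such a function times $(1+t)^k$, we get
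\begin{equation}\label{pow}
(\lambda^{-2}\Delta)^sJ_\lambda\phi\to\Delta_0^s\phi\qquad(s>0).
\end{equation}

(b) We claim that $k_\lambda\to k$ implies $\|E_\lambda k_\lambda\|\to\|E_+k\|$. Let $z>0$ and $u_\lambda=(\lambda^{-m}\Lambda+z)^{-1}\theta k_\lambda$. Both $u_\lambda$ and $(\lambda^{-2}\Delta)^{m/4}u_\lambda$ are bounded in $L^2$. Let $u$ be a weak limit point of $J_\lambda^*u_\lambda$. It is supported in $\{x_1\ge0\}$. By \eqref{pow} with $s=m/4$ it lies in $H^{m/2}$. By \eqref{pow} with $s=m/2$ it satisfies $(u,(\Delta_0^{m/2}+z)\phi)=(k,\phi)$ for all $\phi\in C_0^\infty(\R^d_+)$. So $u=(\Lambda_++z)^{-1}(k|_{\R^d_+})$, and $(u_\lambda,k_\lambda)\to(u,k)$.

Thus the Stieltjes transforms of the spectral measures converge, and the measures converge vaguely. The limit has no atom at $1$, which proves the claim.

(c) Let $G$ be real, continuous and compactly supported. For $t>0$ put $k_{\lambda,t}=\lambda^{-d/2}G(\sqrt\Delta/\lambda)\delta_{(t/\lambda,0)}$ and $k_t=G(\sqrt{\Delta_0})\delta_{(t,0)}$. By (A), the norms $\|k_{\lambda,t}\|$ are uniformly bounded and tend to $\|k_t\|$. The functions $J_\lambda^*G(\sqrt\Delta/\lambda)J_\lambda\phi$ converge in $L^2$ by (a). By elliptic regularity they are bounded in every $H^N_{\rm loc}$, so they converge pointwise. This says that $J_\lambda^*k_{\lambda,t}\rightharpoonup k_t$. Hence $k_{\lambda,t}\to k_t$.

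Let $w=\theta\,\omega(\lambda\rho/R)$. Apply (b) and integrate over $y$ and $t$. By bounded convergence,
\begin{equation}\label{blow}
\lambda^{1-d}\bigl\|w^{1/2}G(\sqrt\Delta/\lambda)E_\lambda\bigr\|_{\HS}^2\longrightarrow\vol_{d-1}(\partial X)\int_0^\infty\omega(t/R)\|E_+k_t\|^2dt .
\end{equation}

(d) Let $G_L=\omega(\cdot/L)$ and $L\to\infty$. By \eqref{high} and \eqref{blow} for $G=G_L-G_{L'}$, the functions $t\mapsto E_+k_t$ built from $G_L$ converge in $L^2_{\rm loc}([0,\infty);L^2)$. Since $G_L(\sqrt{\Delta_0})E_+\to E_+$ strongly and $E_+$ commutes with tangential translations, the limit is the kernel of $E_+$ with one variable at $(t,0)$. Its squared norm is $e_+(t)$, because $E_+$ is a projector.

By \eqref{high} again, replacing $G_L$ by $1$ changes the square root of the left side of \eqref{blow} by $O(L^{-m/2})$, uniformly in $\lambda$. So
\[
\lambda^{1-d}\int w(x)e(x,\lambda)\,dx\to\vol_{d-1}(\partial X)\int_0^\infty\omega(t/R)e_+(t)\,dt .
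\]
Subtracting the Weyl term completes the proof.
\end{proof}

\begin{corollary}\label{collar}
The limit $\kappa_{1,m}=\vol_{d-1}(\partial X)\lim_{R\to\infty}\beta_R$ exists, and for small $\delta>0$
\begin{equation}\label{col}
\limsup_{\lambda\to\infty}\bigl|r_\lambda(\omega(\rho/\delta))-\kappa_{1,m}\bigr|\le C\delta^{1/6}.
\end{equation}
Moreover, $n(\lambda)=\kappa_0\lambda^d+O(\lambda^{d-1})$.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{strip} and~\ref{layer}. The weight $\omega(\lambda\rho/R')-\omega(\lambda\rho/R)$ gives $|\beta_{R'}-\beta_R|\le CR^{-1/6}$ for $R'>R$. The weight $\omega(\rho/\delta)-\omega(\lambda\rho/R)$ gives \eqref{col} as $R\to\infty$. The weight $1-\omega(\lambda\rho)$ gives the last claim.
\end{proof}

\section{Reflection from the boundary}

\subsection{Spectral windows}

Put $h=1/\lambda$, and let $H_h^{\pm m/2}$ be the Sobolev spaces with norms $\|(1+h^mP)^{\pm1/2}u\|$. In this section pseudodifferential operators are semiclassical. Fix $s_0>0$ and set
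\[
\Pi=E_{\lambda+s_0}-E_{\lambda-s_0},\qquad\tn B=\lambda^{(1-d)/2}\|B\Pi\|_{\HS}.
\]
By Corollary~\ref{collar}, $\tn1\le C$. Below, $G$ denotes $G(h^2\Delta)$, where $G\in C_0^\infty(0,\infty)$ takes values in $[0,1]$ and equals $1$ near $1$. We call a family $B$ \emph{admissible with symbol $b$} if it is uniformly bounded from $H_h^{m/2}$ to $L^2$, and $BG$ is a compactly microlocalized pseudodifferential operator whose principal symbol equals $b$ on $S^*X$.

\begin{lemma}\label{window}
Every sequence $\lambda\to\infty$ has a subsequence along which
\[
\tn B^2\to\int_{S^*X}|b|^2\,d\nu\qquad\text{for all admissible }B,
\]
where $\nu$ is a finite measure, absolutely continuous with respect to the Liouville measure.
\end{lemma}

\begin{proof}
Subtracting \eqref{col} at $\lambda+s_0$ and $\lambda-s_0$, we find that the window does not concentrate at the boundary:
\begin{equation}\label{noconc}
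\limsup\tn{\omega(\rho/\delta)}^2\le C\delta^{1/6}.
\end{equation}
Next, let $f$ be a fixed cutoff and $B$ a pseudodifferential operator of order zero with principal symbol $b$. We claim that for $s\ge2s_0$
\begin{equation}\label{ac}
\limsup\tn{Bf}^2\le C_f\bigl(s\|b\|^2_{L^2(S^*M)}+s^{-1}\sup|b|^2\bigr).
\end{equation}
Let $\Sigma=\{\xi:||\xi|-\lambda|\le s\}$ and write
\[
f\Pi=F\one_\Sigma F^*f\Pi+F(1-\one_\Sigma)F^*f\Pi-(FF^*-\chi^2)f\Pi .
\]
By Lemma~\ref{plane}, $F$ is bounded and the last term has squared Hilbert--Schmidt norm $O(\lambda^{d-3/2})$. Outside $\Sigma$ we have $\|\Pi\psi_\xi\|^2=D_{\lambda+s_0}(\xi)-D_{\lambda-s_0}(\xi)$. So by \eqref{tail} the squared norm of the second term is $O(\lambda^{d-1}(s^{-1}+\lambda^{-1}))$. On $\Sigma$ we have $B\chi W_\xi=b(x,h\varphi_x)\chi W_\xi+O(h)$, and therefore
\[
\|BF\one_\Sigma\|^2_{\HS}=\int_\Sigma\|B\chi W_\xi\|^2d\xi\le Cs\lambda^{d-1}\bigl(\|b\|^2_{L^2(S^*M)}+o(1)\bigr).
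\]
As $\limsup\|B\|\le C\sup|b|$, this proves \eqref{ac}.

Take $B=1-G$ in \eqref{ac} and let $s\to\infty$. Together with \eqref{noconc} this gives $\tn{1-G}\to0$ for every $G$. So for any $\eta>0$ the band $|h^mP-1|\le\eta$ carries at least $(1-\eta)\Tr\Pi-o(\lambda^{d-1})$ of the total energy $\Tr(h^mP\Pi)=(1+O(h))\Tr\Pi$. At most $(C\eta+o(1))\lambda^{d-1}$ lies outside the band. Hence $\tn{(1+h^mP)^{1/2}(1-G)}\to0$, and $\tn{B-BG}\to0$ for admissible $B$.

Let $\nu$ be a semiclassical defect measure of the positive operators $\lambda^{1-d}\Pi$, whose traces are bounded \cite[Ch.~5]{Zw}. It is carried by $S^*M$ because $\tn{1-G}\to0$, and it lives over the open set $X$ by \eqref{noconc}. Testing it on $(BG)^*BG$ gives the stated limit. Finally, let $Y\subset S^*X$ be a compact null set. Apply \eqref{ac} with $0\le b\le1$, $b=1$ on $Y$ and $\|b\|_{L^2(S^*M)}$ arbitrarily small. We get $\int_Yf^2d\nu\le C_f/s$ for all large $s$, so $\nu(Y)=0$.
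\end{proof}

\subsection{Shifting the spectrum}

From now on we assume the non-periodicity condition. Let $H$ be the generator of the unit speed geodesic flow. Near $\partial X$ we use boundary normal coordinates $(x_1,x')$ with $x_1=\rho$.

\begin{lemma}\label{ladder}
Let $\nu$ be a finite absolutely continuous measure on $S^*X$, and let $\tau\in\R$. There are functions
\[
a=\omega(\rho/\delta)\,a^0(x',\xi')+a^1,\qquad a^0\in C_0^\infty(T^*\partial X\setminus0),\quad a^1\in C_0^\infty(S^*X),
\]
for which $1-|a|^2$ and $Ha-i\tau a$ are arbitrarily small in $L^2(\nu)$.
\end{lemma}

\begin{proof}
Fix a large $T$. Take a tower as in (C) with $L\gg T$. Let $v=e^{i\tau t}$ at its point $\Phi_tz$, $z\in Y$, and $v=1$ off the tower. Outside a set of arbitrarily small measure, $v\circ\Phi_t=e^{i\tau t}v$ for all $0\le t\le T$.

Let $\mathcal R\subset S^*X$ consist of the points whose trajectory for $0\le t\le T$, and also for $-T\le t\le0$, meets $\partial X$ finitely often and neither tangentially nor normally. This set is open and has full measure. Choose $w\in C_0^\infty(\mathcal R)$ with $|w|\le1$, close to $v$ in $L^1$, and put
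\[
b=T^{-1}\int\zeta(t/T)\,e^{-i\tau t}\,w\circ\Phi_t\,dt .
\]
Then $|b|\le1$, and integration by parts gives $|Hb-i\tau b|\le C/T$. Also $b$ can be made as close to $v$ in $L^1$ as we wish. By absolute continuity, $1-|b|^2$ is then small in $L^2(\nu)$.

The flow is smooth across transversal reflections once the incoming and outgoing covectors are identified. So $b$ is smooth up to $\partial X$, takes equal values at $(0,x',\pm\xi_1,\xi')$, and vanishes near the tangent and normal covectors over $\partial X$. Its boundary value is therefore a function $a^0(x',\xi')\in C_0^\infty(\{0<|\xi'|<1\})$. Put $a=b+\omega(\rho/\delta)(a^0-b)$, which has the required form. Since $a^0-b=O(\rho)$, the functions $a-b$ and $H(a-b)$ are bounded uniformly in $\delta$. They are supported in $\{\rho\le2\delta\}$, so they tend to $0$ in $L^2(\nu)$ as $\delta\to0$.
\end{proof}

For a bounded interval $I$, let $\Pi_I$ be the projector onto the span of the $u_j$ with $\lambda_j-\lambda\in I$.

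\begin{proposition}\label{shift}
If $|I|<|J|$, then $\limsup_{\lambda\to\infty}\lambda^{1-d}(\Tr\Pi_I-\Tr\Pi_J)\le0$.
\end{proposition}

\begin{proof}
Choose $\tau$ so that $\bar I+\tau$ lies in the interior of $J$, and $s_0$ so that $I,J\subset(-s_0,s_0)$. Take a sequence realizing the upper limit, a measure $\nu$ from Lemma~\ref{window}, and a function $a$ from Lemma~\ref{ladder}. Extend $a^1$ to a symbol in $C_0^\infty(T^*X\setminus0)$, and put
\[
U=\omega(\rho/\delta)\,a^0(x',hD')+a^1(x,hD),\qquad Q=(mh)^{-1}[h^mP,U]-\tau U .
\]
The first term of $U$ acts along the hypersurfaces $\rho=\mathrm{const}$. The second is quantized with kernel compactly supported in $X\times X$. Hence $U$ and $U^*$ preserve $L^2(X)$ and the form domain of $\Lambda$.

In local coordinates the symbol of $U$ is bounded with all its derivatives, and it vanishes near $\xi=0$. Write $h^mP=P_0+P_1$, where $P_0=h^mP\,\omega(Lh^2\Delta)$ and $L$ is large. Then $P_0U$ and $UP_0$ are $O(h^\infty)$, because $\omega(Lh^2\Delta/2)$ and $U$ have disjoint symbols. The operator $P_1$ is pseudodifferential of order $m$, with principal symbol $|\xi|^m_g$ near $S^*M$. By the calculus in the classes $S(\langle\xi\rangle^k)$ \cite[Ch.~4]{Zw}, $Q$ is uniformly bounded from $H_h^{m/2}$ to $H_h^{-m/2}$, and its principal symbol on $S^*X$ is $-i(Ha-i\tau a)$. Thus
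\[
B_1=U^*U-1,\qquad B_2=UU^*-1,\qquad B_3=(1+h^mP)^{-1/2}Q
\]
are admissible. By Lemmas~\ref{window} and~\ref{ladder}, the limits of $\tn{B_1},\tn{B_2},\tn{B_3}$ can be made arbitrarily small by the choice of $a$.

Put $z_j=((h\lambda_j)^m-1)/(mh)$, so that $z_j=\lambda_j-\lambda+O(h)$ when $\lambda_j-\lambda$ is bounded. Since $Uu_k$ and $U^*u_j$ belong to the form domain,
\[
(Qu_k,u_j)=(z_j-z_k-\tau)(Uu_k,u_j).
\]
If $\lambda_k-\lambda\in I$, $\lambda_j-\lambda\notin J$ and $\lambda$ is large, then $|z_j-z_k-\tau|\ge c(1+(h\lambda_j)^m)$, with $c>0$ independent of $a$. The functions $(1+(h\lambda_j)^m)^{-1/2}u_j$ are orthonormal in $H_h^{m/2}$. So Bessel's inequality gives $\|(1-\Pi_J)U\Pi_I\|_{\HS}\le C\|B_3\Pi_I\|_{\HS}$. Therefore
\[
\Tr\bigl((1+B_1)\Pi_I\bigr)=\|U\Pi_I\|_{\HS}^2\le\|\Pi_JU\|^2_{\HS}+C\|B_3\Pi_I\|^2_{\HS}=\Tr\bigl((1+B_2)\Pi_J\bigr)+C\|B_3\Pi_I\|^2_{\HS}.
\]
By the Cauchy--Schwarz inequality,
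\[
\lambda^{1-d}(\Tr\Pi_I-\Tr\Pi_J)\le C\bigl(\tn{B_1}+\tn{B_2}+\tn{B_3}^2\bigr),
\]
with $C$ independent of $a$. The claim follows.
\end{proof}

\begin{corollary}\label{slow}
For each $s>0$, $r_{\lambda+s}(1)-r_\lambda(1)\to0$ as $\lambda\to\infty$.
\end{corollary}

\begin{proof}
Compare $J=(0,s]$ with $k$ consecutive intervals of length $s'<s$. By Corollary~\ref{collar}, the projectors of these intervals have total trace at least $(d\kappa_0ks'-C-o(1))\lambda^{d-1}$, with $C$ independent of $k$. By Proposition~\ref{shift}, $\liminf\lambda^{1-d}\Tr\Pi_J\ge d\kappa_0s'-C/k$. Let $k\to\infty$ and $s'\to s$. Intervals of length $s'>s$ give the opposite bound. So $n(\lambda+s)-n(\lambda)=(d\kappa_0s+o(1))\lambda^{d-1}$, which is the claim.
\end{proof}

\section{Main results}

\subsection{From averaged to Weyl asymptotics}

Let $\mathbf a_m$ be the Friedrichs extension of $(1-\partial_x^2)^{m/2}$ restricted to the half-line $x>0$. Let $\mathbf e_m(x,y,\sigma)$ be the kernel of $\one_{\mathbf a_m\le\sigma}$, and define
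\begin{equation}\label{kappa}
\varkappa_m=\frac{d-1}m\lim_{R\to\infty}\int_1^\infty\!\!\int_0^\infty\sigma^{-\frac{d-1}m-1}\Bigl(\mathbf e_m(x,x,\sigma)-\frac{(\sigma^{2/m}-1)^{1/2}}\pi\Bigr)\,\omega\Bigl(\frac{\sigma^{1/m}x}R\Bigr)\,dx\,d\sigma .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge2$ and $m>0$. The limit \eqref{kappa} exists. Under the non-periodicity condition,
\[
\N(\tau)=\kappa_0\tau^{\frac dm}+\kappa_{1,m}\tau^{\frac{d-1}m}+o\bigl(\tau^{\frac{d-1}m}\bigr)\qquad\text{as }\tau\to+\infty,
\]
where $\kappa_0=(2\pi)^{-d}\varpi_d\vol_d(X)$ and $\kappa_{1,m}=(2\pi)^{1-d}\varpi_{d-1}\varkappa_m\vol_{d-1}(\partial X)$. Without this condition, $\N(\tau)=\kappa_0\tau^{d/m}+O(\tau^{(d-1)/m})$.
\end{theorem}

\begin{proof}
The last statement is in Corollary~\ref{collar}. By it, Corollary~\ref{slow} and bounded convergence, for fixed $s\ge1$
\[
r_\lambda(1)=\int\zeta(\sigma)\,r_{\lambda+s\sigma}(1)\,d\sigma+o(1).
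\]
Split $1=\omega(\rho/\delta)+(1-\omega(\rho/\delta))$. Apply \eqref{col} to the first term and Proposition~\ref{inner} to the second. With $\kappa_{1,m}$ as in Corollary~\ref{collar}, we get
\[
\limsup_{\lambda\to\infty}|r_\lambda(1)-\kappa_{1,m}|\le C\delta^{1/6}+C_\delta/s .
\]
Let $s\to\infty$ and then $\delta\to0$. This proves the asymptotics.

It remains to identify the constant. The Fourier transform in $x'$ and a dilation in $x_1$ turn $\Lambda_+$ into the direct integral of the operators $|\xi'|^m\mathbf a_m$. Since $\mathbf a_m\ge1$,
\[
e_+(t)-c_d=(2\pi)^{1-d}\int_{|\xi'|<1}\Bigl(|\xi'|\,\mathbf e_m\bigl(|\xi'|t,|\xi'|t,|\xi'|^{-m}\bigr)-\pi^{-1}(1-|\xi'|^2)^{1/2}\Bigr)d\xi' .
\]
Insert this into $\beta_R$ and substitute $x=|\xi'|t$ and $\sigma=|\xi'|^{-m}$. The result is $\lim\beta_R=(2\pi)^{1-d}\varpi_{d-1}\varkappa_m$.
\end{proof}

\subsection{Discussion}

\begin{remark}
Formula \eqref{kappa} is the formula of \cite[Section~5.1]{Iv16}, with two clarifications.

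(i) The subtracted term is called there the Weyl approximation to $\mathbf e_m$, but it is printed as $\pi^{-1}(\sigma-1)^{1/m}$. This agrees with the Weyl approximation $\pi^{-1}(\sigma^{2/m}-1)^{1/2}$ only for $m=2$.

(ii) The integral need not converge absolutely, so a summation rule is required. Ours is a cutoff in the distance to the boundary. For $m=2$ the bracket equals $-\sin(2x\sqrt{\sigma-1})/(2\pi x)$, and we recover the classical value $\varkappa_2=-1/4$.
\end{remark}

\begin{remark}
The proof in \cite{Iv16} establishes propagation of singularities along the boundary and through reflections, modulo $O(h^\infty)$. It needs a commutator estimate on the half-line, treated separately for $m>2$ by operator monotonicity and for $m<2$ by the regularity theory of \cite{Gr}. It then applies the method of successive approximations of \cite{IvB}. None of these steps is used here, and neither is the theorem for $m=2$. The boundary condition enters the dynamical part of our proof only through \eqref{noconc} and the fact that $U$ preserves the form domain. The price is that we control reflections only on average over a spectral window.
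\end{remark}

\begin{problem}
Lemma~\ref{window} and Proposition~\ref{layer} use compactness and give no rate. Find quantitative versions, and improve the remainder under quantitative non-periodicity assumptions.
\end{problem}

\appendix
\section{Appendix: a variational reduction}\label{app}

Embed a neighborhood of $\bar X$ isometrically in a closed manifold $M$, for instance by doubling a larger domain. The operator $\Delta^{m/2}$ on $M$ is classical, with principal symbol $|\xi|_g^m$ and zero subprincipal symbol \cite{Se67,DG}. Let $q$ and $q_0$ be the forms of $P$ and $\Delta^{m/2}$ on their common form domain, and $\N$, $\N_0$ their counting functions.

\begin{lemma}
For each $\eps\in(0,1]$ and all large $\lambda$,
\[
\N_0\bigl(\lambda^m(1-3\eps/\lambda)\bigr)-C\eps\lambda^{d-1}\le\N(\lambda^m)\le\N_0\bigl(\lambda^m(1+3\eps/\lambda)\bigr)+C\eps\lambda^{d-1},
\]
with $C$ independent of $\eps$. Hence Theorem~\ref{main} for $\Delta^{m/2}$ implies it for $P$.
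\end{lemma}

\begin{proof}
The difference $P-\Delta^{m/2}$ has order $m-2$, so $|q(u)-q_0(u)|\le C\sum_k(1+\mu_k)^{m-2}|(u,v_k)|^2$. For large $\lambda$ and $t\ge\eps\lambda^{1/2}$ we have
\[
C(1+t)^{m-2}\le\eps\lambda^{-1}(t^m+\lambda^m).
\]
Indeed, the first term on the right suffices if $t\ge A\lambda^{1/2}$ with $A=A(\eps)$ large, and the second suffices otherwise. Thus $|q(u)-q_0(u)|\le\eps\lambda^{-1}(q_0(u)+\lambda^m\|u\|^2)$ whenever $u$ is orthogonal to the $v_k$ with $\mu_k<\eps\lambda^{1/2}$. By (A) this imposes at most $C(\eps\lambda^{1/2})^d\le C\eps\lambda^{d-1}$ linear conditions. The min-max principle completes the proof.
\end{proof}

\section*{Comments}

For $m=2$ the sharp remainder is due to R.~Seeley \cite{Se80} and the second term to V.~Ivrii \cite{Iv80}; the non-periodicity condition goes back to J.~Duistermaat and V.~Guillemin \cite{DG}. For fractional Laplacians the leading term was found by R.~Blumenthal and R.~Getoor \cite{BG}. Two-term formulas were obtained for the heat trace by R.~Ba\~nuelos and T.~Kulczycki \cite{BK}, and for eigenvalue sums by R.~Frank and L.~Geisinger \cite{FG}. For the counting function, the only earlier proof known to us is \cite{Iv16}; see also the recent account in \cite[Section~1.5]{Zh}.

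Several of our ingredients are borrowed. The division into three zones is that of \cite{Se80,Iv16}, and the choice of a favorable time direction comes from Ivrii's treatment of Seeley's method \cite{IvB}. The phase and the change of variables in Lemma~\ref{plane} follow L.~H\"ormander \cite{Ho}. Multiscale localization and the reduction to the half-line appear in \cite{FG}. Estimate \eqref{high} is the Berezin--Li--Yau argument \cite{LY} with the usually discarded term kept. Tangential operators and defect measures were used in billiards by P.~G\'erard and \'E.~Leichtnam \cite{GL}.

Building approximate eigenfunctions on Rokhlin towers is classical in ergodic theory; see for example \cite[Section~4]{AAF}. The link between the spectrum of the geodesic flow and differences of eigenvalues is due to J.~Helton \cite{He}, and long non-looping tubes were applied to Weyl remainders by Y.~Canzani and J.~Galkowski \cite{CG}. We have not seen Esseen's inequality applied packet by packet as in Lemma~\ref{gain}, or the reflection theorem replaced by a shift of the spectrum as in Proposition~\ref{shift}.

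\end{document}
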